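\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sm}{\operatorname{sm}}

\begin{document}

\title[One-forms on K\"ahler surfaces]
{Zeros of holomorphic one-forms on K\"ahler surfaces via cyclic covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

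\begin{abstract}
Schreieder showed that a compact K\"ahler surface is a smooth fibre bundle
over the circle exactly when it carries a nowhere vanishing holomorphic
one-form. We give a short proof of this theorem and of the cohomological
criterion behind it. The proof uses neither cohomology jump loci nor the
classification of surfaces, and it constructs no fibration over a curve.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the two-dimensional case of a conjecture that goes back to
Kotschick \cite[Question 15]{Ko}.

\begin{conjecture}\label{conj}
On a compact K\"ahler manifold $X$, each of these conditions implies the other:
\begin{enumerate}[(A)]
\item some holomorphic one-form on $X$ vanishes nowhere;
\item some closed real one-form on $X$ vanishes nowhere.
\end{enumerate}
\end{conjecture}

Tischler \cite{Ti} showed that (B) holds precisely when $X$ is a smooth fibre
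bundle over $S^1$. Taking real parts gives (A) $\Rightarrow$ (B). The converse
is true for surfaces \cite{Sch,Ko} and for threefolds \cite{HS,Pi}, but it has
recently been disproved in higher dimensions \cite{SW,CKSW1}.

Schreieder's proof for surfaces passes through a third condition, imposed on a
holomorphic one-form $\omega$ on $X$:
\begin{enumerate}[(A)]
\setcounter{enumi}{2}
\item on every finite \'etale cover $\tau:X'\to X$, multiplication by
$\omega':=\tau^\ast\omega$ defines an exact complex
$$
0\longrightarrow H^0(X',\C)\xrightarrow{\omega'\wedge}H^1(X',\C)
\xrightarrow{\omega'\wedge}H^2(X',\C)\xrightarrow{\omega'\wedge}\cdots .
$$
\end{enumerate}
It consists of two theorems, and we give simpler proofs of both. The first
says that under (B) some $\omega$ satisfies (C). We obtain it in a form which
specifies $\omega$.

\begin{theorem}[{cf.\ \cite[Theorem 1.2]{Sch}}]\label{thm:BC}
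Let $\alpha$ be a nowhere vanishing closed real one-form on a compact K\"ahler
manifold $X$. Then the holomorphic one-form $\omega$ with
$[\re\omega]=[\alpha]\in H^1(X,\R)$ satisfies (C).
\end{theorem}

The argument in \cite{Sch} finds one local system without cohomology. It then
invokes the structure theorem for cohomology jump loci, due to
Green--Lazarsfeld, Arapura, Simpson and Wang, to pass to the local system of a
general holomorphic one-form. The recent extension to semisimple coefficients
in \cite[Section 2]{CKSW2} also rests on the structure of jump loci. We avoid
this step by applying Witten's estimate to a \emph{complex} one-form which is
cohomologous to $\omega$ and has real part $\alpha$.

\begin{theorem}[{\cite[Theorem 1.3]{Sch}}]\label{thm:surfaces}
On a compact K\"ahler surface, every holomorphic one-form satisfying (C)
vanishes nowhere. Hence Conjecture \ref{conj} is true in dimension two.
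\end{theorem}

Isolated zeros are counted by the Euler number, so the difficulty is to
exclude curves of zeros. This can be done in any dimension.

\begin{theorem}[{Lin--Schreieder \cite[Theorem A.1]{Sch}}]\label{thm:divisor}
On a compact K\"ahler manifold, a holomorphic one-form satisfying (C) does not
vanish along any prime divisor.
\end{theorem}

There are two proofs of Theorem \ref{thm:surfaces} in \cite{Sch}. One uses the
Enriques--Kodaira classification. The other, in the appendix with Lin, is the
closest to ours, as it goes through Theorem \ref{thm:divisor}. There a divisor
of zeros is contracted by a map to a complex torus. The torus is shown to be
an elliptic curve, and the fibres of the Stein factorization to be irreducible
\cite[Lemma 2.4 and Corollary 2.5]{HS}. Multiple fibres are then ruled out by
means of an orbifold cover of the base.

We replace all of these steps by one observation. Exactness on $X$ provides a
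cyclic \'etale cover which has the same complex cohomology as $X$ and in which
the divisor splits. Two of its lifts then differ by a torsion class, so on a
further cover their difference is the divisor of a meromorphic function $g$.
The form $g\omega'$ is holomorphic, and it violates (C) in degree one.

Since Theorem \ref{thm:BC} specifies $\omega$, and $\re\omega$ is harmonic,
the following is immediate from Theorem \ref{thm:surfaces}. It fails in higher
dimensions by \cite[Corollary 1.3]{SW}.

\begin{corollary}
If a closed real one-form on a compact K\"ahler surface vanishes nowhere, then
so does the harmonic form in its cohomology class.
\end{corollary}

\begin{remark}
Our three lemmas use known techniques, and we prove each of them in full.
Lemma \ref{lem:witten} is the easiest case of Witten's deformation argument
\cite{Wi}, which was applied to closed one-forms in \cite{Pa}. The content of
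Lemma \ref{lem:formal} is due to Green and Lazarsfeld
\cite[Proposition 3.7]{GL}, see also \cite[Lemma 2.2]{Sch}; we prove it by the
formality argument of \cite{DGMS}. Lemma \ref{lem:cyclic} uses a standard
argument on cyclic covers, in the spirit of \cite{Mi}. The role of torsion
line bundles supported on multiple fibres is familiar from \cite{Be}. What
appears to be new is the use of Lemma \ref{lem:witten} to bypass jump loci,
and the proof of Theorem \ref{thm:divisor}. The partial results in arbitrary
dimension of \cite[Theorem 1.4]{Sch} are neither used nor reproved here.
\end{remark}

\subsection*{What is assumed?}
Besides generalities on sheaves, covering spaces and analytic sets, we use the
following textbook facts.
\begin{enumerate}[(F1)]
\item Every cohomology class of an elliptic complex $(A^\ast,\delta)$ on a
closed manifold has a representative $\beta$ with
$\delta\beta=\delta^\ast\beta=0$ \cite[Chapter IV.5]{We}.
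\item On a compact K\"ahler manifold $X$, the operators $d$, $\del$ and
$\delbar$ have the same harmonic forms. In particular, holomorphic one-forms
are closed, $H^1(X,\C)=H^0(X,\Omega^1_X)\oplus\overline{H^0(X,\Omega^1_X)}$,
and $H^1(X,\C)\to H^1(X,\OO_X)$ is onto. Moreover, a $\del$-exact and
$\delbar$-closed form of type $(p,q)$ equals $\delbar\del\gamma$ for some
$\gamma$ of type $(p-1,q-1)$ \cite[Section 6.1]{Vo}.
\item If a holomorphic one-form on a compact complex surface $X$ has finitely
many zeros, then each zero has positive index, and the indices add up to
$c_2(\Omega_X^1)=c_2(X)$, the topological Euler number
\cite[Sections 3.3 and 5.2]{GH}.
\end{enumerate}

\subsection*{Notation}
All statements can be checked on connected components, so we take manifolds
and their covers to be connected. We write $A^\ast(X)$ for the smooth complex
differential forms on $X$, and $Z(\omega)$ for the set of points at which the
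section $\omega$ of $\Omega^1_X$ is zero.

\section{Proof of Theorem \texorpdfstring{\ref{thm:BC}}{1.2}}

A closed complex one-form $\theta$ on a manifold $X$ defines a differential
$$
d_\theta\beta:=d\beta+\theta\wedge\beta
$$
on $A^\ast(X)$. Locally $\theta=dh$, and then $d_\theta=e^{-h}\circ d\circ e^h$.
By the Poincar\'e lemma, $(A^\ast(X),d_\theta)$ therefore computes the
cohomology of the rank one local system $L(\theta)$ spanned locally by
$e^{-h}$. Its monodromy along a loop $\gamma$ is $\exp(-\int_\gamma\theta)$.
In particular, up to isomorphism $L(\theta)$ depends only on
$[\theta]\in H^1(X,\C)$.

\subsection{Closed one-forms whose real part has no zeros}

\begin{lemma}\label{lem:witten}
Let $\theta$ be a closed complex one-form on a closed oriented manifold $X$.
If $\re\theta$ vanishes nowhere, then $H^\ast(X,L(t\theta))=0$ for all real
$t\gg0$.
\end{lemma}

\begin{proof}
Choose a Riemannian metric and a real vector field $v$ with $\re\theta(v)=1$.
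The commutator $[\mathcal L_v,\ast]$ of the Lie derivative with the Hodge star
is linear over functions, and Stokes' theorem gives, for any $k$-form $\beta$,
$$
0=\int_X\mathcal L_v(\beta\wedge\ast\overline\beta)
=2\re\langle\mathcal L_v\beta,\beta\rangle
+\int_X\beta\wedge[\mathcal L_v,\ast]\overline\beta ,
$$
where $\langle\ ,\ \rangle$ is the $L^2$-product. Hence
$|\re\langle\mathcal L_v\beta,\beta\rangle|\leq c\|\beta\|^2$ for a constant
$c$ independent of $\beta$.

The complex $(A^\ast(X),d_{t\theta})$ has the symbol of the de Rham complex,
so it is elliptic. By (F1), each of its cohomology classes is represented by a
form $\beta$ with $d_{t\theta}\beta=d_{t\theta}^\ast\beta=0$. Cartan's formula
reads $d_{t\theta}\iota_v+\iota_vd_{t\theta}=\mathcal L_v+t\theta(v)$, and so
$$
0=\re\langle(d_{t\theta}\iota_v+\iota_vd_{t\theta})\beta,\beta\rangle
=\re\langle\mathcal L_v\beta,\beta\rangle+t\|\beta\|^2
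\geq(t-c)\|\beta\|^2 .
$$
For $t>c$ this forces $\beta=0$.
\end{proof}

\subsection{Holomorphic one-forms}

\begin{lemma}\label{lem:formal}
Let $\omega$ be a holomorphic one-form on a compact K\"ahler manifold $X$.
Then $H^\ast(X,L(\omega))$ is isomorphic to the cohomology of the complex
$(H^\ast(X,\C),\omega\wedge)$.
\end{lemma}

\begin{proof}
Since $d_\omega$ anticommutes with $\del$, the spaces $I:=\im\del$ and
$K:=\ker\del$ are subcomplexes of $A:=(A^\ast(X),d_\omega)$. On both of them
the differential is $\delbar+\omega\wedge$.

We claim that $I$ is exact. Let $0\neq\beta\in I$ be a $d_\omega$-closed
$k$-form, and let $\beta^{p,q}$ be its nonzero component with the least $p$.
This component is $\del$-exact and $\delbar$-closed, so by (F2) it equals
$\delbar\del\gamma$ with $\gamma$ of type $(p-1,q-1)$. Then
$\beta-d_\omega(\del\gamma)$ is a closed element of $I$ whose components all
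have holomorphic degree greater than $p$. As that degree is at most $\dim X$,
iterating proves the claim.

Up to shift and sign, $\del$ identifies $A/K$ with $I$. Hence both maps in
$$
A\longleftarrow K\longrightarrow K/I
$$
are quasi-isomorphisms. By (F2), harmonic projection identifies $K/I$ with the
space of harmonic forms, that is, with $H^\ast(X,\C)$. A harmonic form $\beta$
satisfies $d_\omega\beta=\omega\wedge\beta$, so the differential of $K/I$
becomes multiplication by $[\omega]$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:BC}}
By (F2), there is a unique holomorphic one-form $\omega$ with
$\alpha=\re\omega+d\varphi$ for some real function $\varphi$. The closed form
$\theta:=\omega+d\varphi$ has real part $\alpha$, and
$L(t\theta)\cong L(t\omega)$. Lemma \ref{lem:witten} thus gives
$H^\ast(X,L(t\omega))=0$ for some $t>0$. By Lemma \ref{lem:formal},
multiplication by $t\omega$, and hence by $\omega$, is exact on
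$H^\ast(X,\C)$.

If $\tau:X'\to X$ is finite \'etale, then $X'$ is compact K\"ahler,
$\tau^\ast\alpha$ vanishes nowhere and
$[\re\tau^\ast\omega]=[\tau^\ast\alpha]$. The same argument therefore applies
to $\tau^\ast\omega$. \qed

\section{Divisors of zeros and the case of surfaces}

Let $\omega$ be a holomorphic one-form on a compact K\"ahler manifold $X$. Its
group of periods
$$
\Lambda:=\Big\{\int_\gamma\omega\ \Big|\ \gamma\in\pi_1(X)\Big\}\subset\C
$$
is a quotient of $\pi_1(X)$ and is free abelian of finite rank.

\subsection{A cyclic cover with no new cohomology}

\begin{lemma}\label{lem:cyclic}
Suppose that $(H^\ast(X,\C),\omega\wedge)$ is exact. Then there are a prime
$p$ and a surjection $\Lambda\to\Z/p$ such that the associated cyclic \'etale
cover $\pi:Y\to X$ satisfies $H^\ast(Y,\C)=\pi^\ast H^\ast(X,\C)$.
\end{lemma}

\begin{proof}
Exactness in degree zero gives $[\omega]\neq0$, so $\Lambda\neq0$. Each
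character $\chi\in\Hom(\Lambda,\C^\ast)$ defines a rank one local system
$L_\chi$ on $X$. One of these is $L(\omega)$, which has no cohomology by Lemma
\ref{lem:formal}.

Fix a triangulation of $X$, with $N$ simplices in total. The simplicial
coboundary with coefficients in $L_\chi$ is an $N\times N$ matrix of square
zero whose entries are Laurent polynomials in $\chi$. Its rank is at most
$N/2$, with equality if and only if $H^\ast(X,L_\chi)=0$. Taking a minor of
size $N/2$ which is nonzero for $L(\omega)$, we get a nonzero Laurent
polynomial $P(\chi)=\sum_{\lambda\in\Lambda}a_\lambda\chi(\lambda)$ such that
$$
P(\chi)\neq0\quad\Longrightarrow\quad H^\ast(X,L_\chi)=0 .
$$

Choose a surjection $\ell:\Lambda\to\Z$ which is injective on the finite set
$\{\lambda\mid a_\lambda\neq0\}$; this only requires $\ell$ to avoid finitely
many hyperplanes. For $z\in\C^\ast$ put $\chi_z(\lambda):=z^{\ell(\lambda)}$.
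Then $P(\chi_z)=\sum a_\lambda z^{\ell(\lambda)}$ has finitely many roots, so
for a large prime $p$ none of them is a nontrivial $p$-th root of unity. The
cover $\pi:Y\to X$ defined by $\ell$ modulo $p$ has
$$
H^\ast(Y,\C)=H^\ast(X,\pi_\ast\C)=\bigoplus_{z^p=1}H^\ast(X,L_{\chi_z}).
$$
The summands with $z\neq1$ vanish, and the remaining one is
$\pi^\ast H^\ast(X,\C)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:divisor}}
Suppose that $\omega$ satisfies (C) and that $Z(\omega)$ contains a prime
divisor $D$. Let $\pi:Y\to X$ be the cover from Lemma \ref{lem:cyclic}, and
let $\sigma$ generate its deck group. The periods of $\omega$ along loops in
the smooth locus $D^{\sm}$ are zero, so $\pi^{-1}(D^{\sm})$ consists of $p$
disjoint copies of $D^{\sm}$. Their closures are the irreducible components of
$\pi^{-1}(D)$, and $\sigma$ permutes them cyclically. If $D_0$ is one of them,
then $D_1:=\sigma^\ast D_0$ is therefore different from $D_0$.

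The exponential sequence gives an equivariant exact sequence
$$
H^1(Y,\OO_Y)\longrightarrow\Pic(Y)\otimes\Q\longrightarrow H^2(Y,\Q).
$$
By the choice of $Y$, the action of $\sigma$ on $H^\ast(Y,\C)$ is trivial.
Using (F2), we see that it is trivial on the two outer terms. On the middle
term we get $(\sigma^\ast-1)^2=0$, and hence
$0=(\sigma^\ast)^p-1=p(\sigma^\ast-1)$. So $\sigma$ acts trivially on
$\Pic(Y)\otimes\Q$, and the line bundle $M:=\OO_Y(D_1-D_0)$ has finite order,
say $m$.

Consequently, $M$ becomes trivial on a finite \'etale cover $\rho:X'\to Y$,
namely on a connected component of the set of $m$-th roots in $M$ of a
trivializing section of $M^{\otimes m}$. Thus there is a meromorphic function
$g$ on $X'$ with
$$
\operatorname{div}(g)=\rho^\ast D_1-\rho^\ast D_0\neq0 .
$$
The poles of $g$ are simple and lie over $D$, where the pullback $\omega'$ of
$\omega$ to $X'$ vanishes. Hence $g\omega'$ is a holomorphic one-form, and
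clearly $\omega'\wedge g\omega'=0$. Exactness at $H^1(X',\C)$ gives
$[g\omega']=c[\omega']$ for some $c\in\C$, and so $g\omega'=c\omega'$ by (F2).
As $\omega'\neq0$, the function $g$ is constant. This contradicts
$\operatorname{div}(g)\neq0$. \qed

\subsection{Proof of Theorem \ref{thm:surfaces}}
Let $X$ be a compact K\"ahler surface and let $\omega$ satisfy (C). Then
$\omega\neq0$, and the analytic set $Z(\omega)$ contains no curve by Theorem
\ref{thm:divisor}, so it is finite. The Euler number of $X$ is zero, because
$(H^\ast(X,\C),\omega\wedge)$ is exact. By (F3), $Z(\omega)$ is empty.

Combined with Theorem \ref{thm:BC}, this gives (B) $\Rightarrow$ (A), and
hence Conjecture \ref{conj}, for compact K\"ahler surfaces. \qed

\end{document}
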